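\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\fs}{\mathfrak s}
\newcommand{\bA}{\mathbf A}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bx}{\mathbf x}
\newcommand{\one}{\mathbf 1}
\newcommand{\HS}{\mathrm{HS}}
\renewcommand{\epsilon}{\varepsilon}

\title[A short proof of universality for spin glass dynamics]{A short proof of universality for Langevin-like spin glass dynamics}
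\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dembo, Lubetzky and Zeitouni proved that, in the soft-spin dynamics with fully asymmetric disorder, the empirical law of the trajectories has the same almost sure limit for all independent interactions of zero mean, unit variance and uniformly exponential tails. We give a short, self-contained proof of their theorem, which also yields convergence in the uniform topology on paths. It uses neither a large deviation principle nor the Gaussian case of the result. Once the interaction is frozen on a time grid, the averaged likelihood ratio is locally dominated by a product of identical one-spin factors, which the central limit theorem and dominated convergence control. A Chernoff bound and the inequalities of Cauchy--Schwarz and Gronwall then complete the proof.
\end{abstract}

\maketitle

\section{Introduction}

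Let $N$ soft spins, each taking values in a bounded interval $(-\fs,\fs)$, evolve over the time interval $[0,T]$ according to
\begin{equation}\label{eq:sds}
dX^{(i)}_t=dB^{(i)}_t-U'(X^{(i)}_t)\,dt+\frac{\beta}{\sqrt N}\sum_{j=1}^N J_{ij}X^{(j)}_t\,dt
\qquad(1\le i\le N).
\end{equation}
Here $B$ is a standard Brownian motion in $\R^N$, $U$ is a confining potential, $\beta>0$, and all $N^2$ entries of the disorder matrix $\bJ=(J_{ij})$ are independent. Crisanti and Sompolinsky~\cite{CS87} predicted that for large $N$ a typical spin behaves like a single spin in a Gaussian field, whose covariance is determined by the law of that same spin. This is a statement about the empirical measure
\[
\mu_N=\frac1N\sum_{i=1}^N\delta_{X^{(i)}_\cdot}\,.
\]

For Gaussian disorder, Ben Arous and Guionnet~\cite{BG95} confirmed the prediction when $\beta^2\fs^2T<1$ by means of a large deviation principle, and Guionnet~\cite{G97} removed that restriction. Moynot and Samuelides~\cite{MS02} treated a discrete-time analogue with sub-Gaussian weights. Dembo, Lubetzky and Zeitouni~\cite{DLZ} then showed that $\mu_N$ has the same almost sure limit for any centered disorder of unit variance with exponential tails. Their proof compares a time-discretized system with its Gaussian counterpart on the exponential scale, invokes the large deviation bounds of~\cite{BG95}, and returns to~\eqref{eq:sds} through a pathwise coupling.

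Later work has found other routes to universality, under other hypotheses. Dembo and Gheissari~\cite{DG21} use stochastic Taylor expansions for systems with affine drift. Arnese and Hu~\cite{AH26} obtain rates of convergence through filtering and Malliavin calculus, for disorder satisfying a $T_2$ inequality (or, for the averaged law, sub-Gaussian disorder). Touboul~\cite{T26} proves averaged convergence for nonlinear networks with sub-Gaussian weights, by an entropy comparison with the Gaussian model.

The purpose of this note is to prove the full theorem of~\cite{DLZ} by a direct and elementary argument. We keep the hypotheses of that paper. The potential $U\in C^2((-\fs,\fs))$ diverges at $\pm\fs$ and satisfies Feller's non-explosion condition
\begin{equation}\label{eq:feller}
\lim_{|x|\uparrow\fs}\int_0^x e^{2U(y)}\int_0^y e^{-2U(z)}\,dz\,dy=\infty .
\end{equation}
The initial spins are i.i.d.\ with a law $\nu_0$ on $(-\fs,\fs)$, and $X_0$, $B$ and $\bJ$ are independent. The law of $J_{ij}$ may vary with $i$, $j$ and $N$, provided that
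\begin{gather}
\E J_{ij}=0,\qquad \E J_{ij}^2=1,\label{eq:moments}\\
\sup_{i,j,N}\E e^{\epsilon_0|J_{ij}|}<\infty\quad\text{for some }\epsilon_0>0.\label{eq:tails}
\end{gather}
Systems of different sizes are defined on one probability space, with an arbitrary joint law.

To describe the limit, let $\cC=C([0,T],(-\fs,\fs))$, with the uniform distance, and write $\mu(f)=\int f\,d\mu$. For $\mu\in\cM_1(\cC)$, let $\Phi(\mu)$ be the law of the solution of
\begin{equation}\label{eq:single}
dY_t=dB_t-U'(Y_t)\,dt+G_t\,dt,\qquad Y_0\sim\nu_0,
\end{equation}
where $G$ is a measurable centered Gaussian process, independent of $Y_0$ and of the one-dimensional Brownian motion $B$, with $\E G_uG_v=\beta^2\mu(x_ux_v)$. The self-consistent law $\mu_\star$ of~\cite{BG95,G97} is the unique solution of
\begin{equation}\label{eq:fixed}
\mu_\star=\Phi(\mu_\star);
\end{equation}
see also~\cite[\S3.1]{FT24} and~\cite[\S1]{AH26} for this description. Its existence and uniqueness are recovered in Remark~\ref{rem:exist}.

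\begin{theorem}\label{thm:main}
Assume \eqref{eq:feller}--\eqref{eq:tails}, and let $\beta,T,\fs>0$ be arbitrary. For each bounded measurable $f:\cC\to\R$, we have $\mu_N(f)\to\mu_\star(f)$ almost surely. Consequently, almost surely in the disorder and the dynamics, $\mu_N\to\mu_\star$ weakly in $\cM_1(\cC)$.
\end{theorem}

This contains~\cite[Theorem~1.1]{DLZ}, where paths carry the weaker $L^2([0,T])$ distance.

\begin{remark}\label{rem:relax}
The theorem also holds if \eqref{eq:tails} is replaced by the following two conditions: for some $b<\infty$,
\begin{gather}
\sum_{j=1}^N\log\big(\E e^{\theta J_{ij}}\vee\E e^{-\theta J_{ij}}\big)\le b\theta^2N
\qquad(i\le N,\ 0<\theta\le 1/b),\label{eq:relax1}\\
\limsup_{N\to\infty}N^{-1/2}\|\bJ\|_{2\to2}<\infty\quad\text{almost surely}.\label{eq:relax2}
\end{gather}
This covers the extension in~\cite[Remark~1.2]{DLZ}, without the third-moment condition imposed there. The required changes are given at the end of Section~\ref{sec:cost}.
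\end{remark}

As in~\cite{BG95,DLZ}, we freeze the interaction on a time grid and average the Girsanov density over the rows of $\bJ$. This produces $N$ factors, each involving the density of a noisy weighted sum of one row. In~\cite{DLZ}, Lindeberg's method shows that this density is uniformly close to a Gaussian one. A uniform error is not integrable, however, and considerable work goes into controlling its cumulative effect. Our main observation is that the \emph{supremum} of these densities, over all configurations whose empirical covariance is near a given matrix, is integrable and has mass close to one (Lemma~\ref{lem:envelope}). This supremum does not depend on the configuration, so the spins decouple and a Chernoff bound gives $\mu_N\approx\Phi(\mu_N)$, up to the discretization.

The exponent in that bound does not depend on the grid. We can therefore undo the freezing by a change of measure (Lemma~\ref{lem:drift}), with no coupling, no lower bound on $U''$ and no analysis near $\pm\fs$. Finally, Gronwall's inequality turns the approximate fixed point equation into convergence, with no tightness argument. The method is qualitative, and does not give the rates of~\cite{AH26,T26}.

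\begin{remark}
Several of the tools are standard. Localizing, applying a Chernoff bound and covering by compactness is the usual proof of a large deviation upper bound. Girsanov's theorem and Pinsker's inequality were used by Lacker~\cite{L18} to treat McKean--Vlasov limits with measurable test functions. Lemma~\ref{lem:matrix} replaces the spectral norm bound of~\cite{DLZ} by an estimate on the cube, in the spirit of the $\ell_\infty\to\ell_2$ bounds of~\cite{RT18}. Its proof uses that a truncated sum of variables with exponential tails is sub-Gaussian, as does~\cite[Lemma~3.3]{DLZ}. No result of~\cite{DLZ} is assumed.
\end{remark}

Section~\ref{sec:main} deduces Theorem~\ref{thm:main} from two statements. Proposition~\ref{prop:frozen}, on concentration for the frozen system, is proved in Section~\ref{sec:frozen}. Proposition~\ref{prop:cost}, on the cost of freezing, is proved in Section~\ref{sec:cost}.

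\section{Proof of Theorem~\ref{thm:main}: freezing by a change of measure}\label{sec:main}

Let $P\in\cM_1(\cC)$ be the law of a free spin, that is, of~\eqref{eq:single} with $G=0$. It is well defined by~\eqref{eq:feller} and Feller's test~\cite[\S5.5]{KS}. Under $P$, the process
\[
w_t(x)=x_t-x_0+\int_0^tU'(x_u)\,du
\]
is a Brownian motion in the canonical filtration $(\cF_t)$ of $\cC$. This is the only property of $U$ that we use.

Under the reference measure $\P^0$, let $X$ have law $P^{\otimes N}$ and be independent of $\bJ$, and put $W^{(i)}=w(X^{(i)})$. Call an $\R^N$-valued process $H$ a \emph{drift} if, for each fixed $\bJ$, it is a bounded progressively measurable functional of $X$. For a drift $H$, set
\[
Z(H)=\exp\Big(\int_0^T\langle H_t,dW_t\rangle-\frac12\int_0^T\|H_t\|_2^2\,dt\Big),
\qquad d\P^H=Z(H)\,d\P^0 .
\]
Each $\P^H$ is a probability measure under which $\bJ$ keeps its law. Write $\bA=\beta N^{-1/2}\bJ$. Since the spins are bounded, $\bA X$ is a drift. By Girsanov's theorem~\cite[\S3.5, \S5.3]{KS}, the system~\eqref{eq:sds} has a unique weak solution, and the law of $(\bJ,X)$ is $\P:=\P^{\bA X}$.

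\begin{lemma}\label{lem:drift}
For any drifts $H,H'$, any event $\cE$ and any $r\ge0$,
\[
\P^H\Big(\cE,\ \int_0^T\|H_t-H'_t\|_2^2\,dt\le r\Big)\le e^{r/2}\,\P^{H'}(\cE)^{1/2}.
\]
\end{lemma}

\begin{proof}
Expanding the exponents gives
\[
Z(H)^2=Z(H')\,Z(2H-H')\exp\Big(\int_0^T\|H_t-H'_t\|_2^2\,dt\Big).
\]
The probability in question is thus at most $e^{r/2}\,\E^0\big[(\one_\cE Z(H'))^{1/2}Z(2H-H')^{1/2}\big]$. Apply Cauchy--Schwarz, and use $\E^0Z(2H-H')=1$.
\end{proof}

Given an integer $\kappa\ge1$, put $h=T/\kappa$ and $t_k=kh$, and let $[t]=t_k$ for $t_k\le t<t_{k+1}$. Vectors and matrices of dimension $\kappa$ are indexed by $0\le k,l<\kappa$, and their dependence on $\kappa$ is left implicit. For $x\in\cC$ and $\mu\in\cM_1(\cC)$, define
\[
\xi_k(x)=h^{-1/2}\big(w_{t_{k+1}}(x)-w_{t_k}(x)\big),\qquad K(\mu)_{kl}=\beta^2h\,\mu(x_{t_k}x_{t_l}).
\]
Under $P$, the vector $\xi$ has the standard Gaussian density $\phi$ on $\R^\kappa$. For a positive semidefinite matrix $K$, let $p_K$ be the density of $\mathcal N(0,I+K)$, so that $p_K(y)=\E\phi(y-g)$ for $g\sim\mathcal N(0,K)$. Define $Q_K\in\cM_1(\cC)$ by
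\[
dQ_K=\frac{p_K(\xi)}{\phi(\xi)}\,dP .
\]
The next lemma shows that $\mu\mapsto Q_{K(\mu)}$ is a discretization of $\Phi$, with a continuity estimate that is uniform in $\kappa$.

\begin{lemma}\label{lem:gauss}
Let $t\in[0,T]$, and let $f:\cC\to[-1,1]$ be $\cF_t$-measurable.
\begin{enumerate}
\item[(a)] For all positive semidefinite $K,K'$,
\[
|Q_K(f)-Q_{K'}(f)|^2\le\frac12\sum_{k,l:\ t_k,t_l<t}(K_{kl}-K'_{kl})^2 .
\]
\item[(b)] For every $\mu\in\cM_1(\cC)$, we have $Q_{K(\mu)}(f)\to\Phi(\mu)(f)$ as $\kappa\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Pinsker's inequality $\|p-q\|_{L^1}^2\le2\,\mathrm{KL}(p\,|\,q)$, where $\mathrm{KL}$ denotes relative entropy.

(a) Let $m=\lceil t/h\rceil$, and let $\Sigma,\Sigma'$ be the upper left $m\times m$ blocks of $I+K$ and $I+K'$. Under $P$, the variables $(\xi_k)_{k\ge m}$ are independent of $\cF_{t_m}$. Integrating them out shows that $|Q_K(f)-Q_{K'}(f)|\le\|q-q'\|_{L^1}$, where $q,q'$ are the densities of $\mathcal N(0,\Sigma)$ and $\mathcal N(0,\Sigma')$. (For $m=0$ the difference vanishes.) Since $\Sigma,\Sigma'\succeq I$,
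\begin{align*}
\|q-q'\|_{L^1}^2&\le\mathrm{KL}(q\,|\,q')+\mathrm{KL}(q'\,|\,q)
=\tfrac12\operatorname{tr}\big(\Sigma'^{-1}\Sigma+\Sigma^{-1}\Sigma'-2I\big)\\
&=\tfrac12\big\|\Sigma^{-1/2}(\Sigma-\Sigma')\Sigma'^{-1/2}\big\|_\HS^2\le\tfrac12\|\Sigma-\Sigma'\|_\HS^2 .
\end{align*}

(b) For a deterministic $\gamma\in L^2([0,T])$, let $dP^\gamma=\exp(\int\gamma\,dw-\frac12\int\gamma^2dt)\,dP$. Then $\mathrm{KL}(P^\gamma\,|\,P^{\gamma'})=\frac12\|\gamma-\gamma'\|_{L^2}^2$, so $|P^\gamma(f)-P^{\gamma'}(f)|\le\|\gamma-\gamma'\|_{L^2}$. With $G$ as in~\eqref{eq:single}, Girsanov's theorem gives $\Phi(\mu)=\E P^G$. Moreover, $P^{G_{[\cdot]}}$ has density $\phi(\xi-g)/\phi(\xi)$ with $g=(\sqrt h\,G_{t_k})_k\sim\mathcal N(0,K(\mu))$, so $Q_{K(\mu)}=\E P^{G_{[\cdot]}}$. Hence
\[
|\Phi(\mu)(f)-Q_{K(\mu)}(f)|^2\le\E\int_0^T|G_t-G_{[t]}|^2dt=\beta^2\mu\Big(\int_0^T|x_t-x_{[t]}|^2dt\Big),
\]
which tends to zero by bounded convergence.
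\end{proof}

The \emph{frozen system} is the measure $\widetilde\P:=\P^{\bA X_{[\cdot]}}$. We measure the failure of self-consistency and the cost of freezing by
\[
\Delta_{N,\kappa}(f)=\mu_N(f)-Q_{K(\mu_N)}(f),\qquad
D_{N,\kappa}=\frac1N\int_0^T\|\bA(X_t-X_{[t]})\|_2^2\,dt .
\]

\begin{proposition}\label{prop:frozen}
For any $\kappa\ge1$, $\delta>0$ and measurable $f:\cC\to[-1,1]$, there is $M<\infty$ such that, for all large $N$,
\[
\widetilde\P\big(|\Delta_{N,\kappa}(f)|>2\delta\big)\le Me^{-\delta^2N/3}.
\]
\end{proposition}

\begin{proposition}\label{prop:cost}
For the dynamics~\eqref{eq:sds}, almost surely $\displaystyle\lim_{\kappa\to\infty}\limsup_{N\to\infty}D_{N,\kappa}=0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a measurable $f:\cC\to[-1,1]$. By Lemma~\ref{lem:drift} and Proposition~\ref{prop:frozen}, for all large $N$,
\[
\P\big(|\Delta_{N,\kappa}(f)|>2\delta,\ D_{N,\kappa}\le\delta^2/6\big)\le\sqrt M\,e^{-\delta^2N/12}.
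\]
Apply the Borel--Cantelli lemma for every $\kappa$ and every rational $\delta>0$. Together with Proposition~\ref{prop:cost}, this gives, for the dynamics~\eqref{eq:sds},
\begin{equation}\label{eq:approx}
\lim_{\kappa\to\infty}\limsup_{N\to\infty}|\Delta_{N,\kappa}(f)|=0\quad\text{almost surely}.
\end{equation}

Now define the deterministic, nondecreasing function $d:[0,T]\to[0,2]$ by
\[
d(t)=\sup_f\ \operatorname{ess\,sup}\ \limsup_{N\to\infty}|\mu_N(f)-\mu_\star(f)|,
\]
where $f$ ranges over the $\cF_t$-measurable functions with $|f|\le1$. Testing against $x_{t_k}x_{t_l}/\fs^2$ shows that almost surely, for all $\kappa,k,l$,
\[
\limsup_{N\to\infty}|K(\mu_N)_{kl}-K(\mu_\star)_{kl}|\le\beta^2\fs^2h\,d(t_k\vee t_l).
\]
At most $2\kappa$ pairs $(k,l)$ share a given maximum. So for $f$ as in the definition of $d(t)$, Lemma~\ref{lem:gauss}(a) gives, with $L=\beta^4\fs^4T$,
\begin{equation}\label{eq:riemann}
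\limsup_{N\to\infty}|Q_{K(\mu_N)}(f)-Q_{K(\mu_\star)}(f)|^2\le Lh\sum_{k:\ t_k<t}d(t_k)^2\quad\text{almost surely}.
\end{equation}
Since $d$ is monotone, the right side tends to $L\int_0^td(u)^2du$ as $\kappa\to\infty$. By~\eqref{eq:fixed},
\[
\mu_N(f)-\mu_\star(f)=\Delta_{N,\kappa}(f)+\big[Q_{K(\mu_N)}(f)-Q_{K(\mu_\star)}(f)\big]+\big[Q_{K(\mu_\star)}(f)-\Phi(\mu_\star)(f)\big].
\]
Let $N\to\infty$ and then $\kappa\to\infty$, using \eqref{eq:approx}, \eqref{eq:riemann} and Lemma~\ref{lem:gauss}(b) for the three terms. Taking the supremum over $f$, we obtain
\[
d(t)^2\le L\int_0^td(u)^2\,du\qquad(0\le t\le T).
\]
By Gronwall's inequality $d(T)=0$, which is the first assertion of the theorem. The second follows because weak convergence on the separable metric space $\cC$ is determined by countably many bounded continuous functions.
\end{proof}

\begin{remark}\label{rem:exist}
Let $\|\mu-\mu'\|_t$ be the supremum of $|\mu(f)-\mu'(f)|$ over $\cF_t$-measurable $f$ with $|f|\le1$. The computation in~\eqref{eq:riemann} and Lemma~\ref{lem:gauss}(b) give $\|\Phi(\mu)-\Phi(\mu')\|_t^2\le L\int_0^t\|\mu-\mu'\|_u^2\,du$. The $m$-th iterate of $\Phi$ therefore has Lipschitz constant at most $((LT)^m/m!)^{1/2}$ for the complete metric $\|\cdot\|_T$. Hence~\eqref{eq:fixed} has exactly one solution, for all $\beta$ and $T$.
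\end{remark}

\section{Proof of Proposition~\ref{prop:frozen}}\label{sec:frozen}

From $e^z\le1+z+\frac12z^2e^{|z|}$ and \eqref{eq:moments}--\eqref{eq:tails}, there is $b<\infty$ such that
\begin{equation}\label{eq:mgf}
\E e^{\theta J_{ij}}\le e^{b\theta^2}\qquad\text{for all }|\theta|\le1/b\text{ and all }i,j,N.
\end{equation}
Throughout this section $\kappa$ is fixed. For a \emph{deterministic} configuration $\bx=(x^{(1)},\dots,x^{(N)})\in\cC^N$ and $i\le N$, set
\[
g_i(\bx)=\beta\sqrt{\frac hN}\,\sum_{j=1}^NJ_{ij}\,\big(x^{(j)}_{t_k}\big)_{0\le k<\kappa}\in\R^\kappa,
\qquad p_{i,\bx}(y)=\E\,\phi\big(y-g_i(\bx)\big).
\]
The vector $g_i(\bx)$ depends only on the $i$-th row of $\bJ$. It is centered, with covariance $K_\bx:=K(\frac1N\sum_j\delta_{x^{(j)}})$. The frozen drift is piecewise constant, so
\[
Z(\bA X_{[\cdot]})=\prod_{i=1}^N\exp\Big(\big\langle g_i(X),\xi(X^{(i)})\big\rangle-\tfrac12\|g_i(X)\|_2^2\Big)
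=\prod_{i=1}^N\frac{\phi\big(\xi(X^{(i)})-g_i(X)\big)}{\phi\big(\xi(X^{(i)})\big)} .
\]
Under $\P^0$, the rows of $\bJ$ are independent of each other and of $X$. Integrating them out gives
\begin{equation}\label{eq:density}
\widetilde\P(X\in d\bx)=\prod_{i=1}^N\frac{p_{i,\bx}(\xi(x^{(i)}))}{\phi(\xi(x^{(i)}))}\,P(dx^{(i)}).
\end{equation}
The spins in~\eqref{eq:density} interact only through the subscript $\bx$, which we remove by taking a supremum. For a positive semidefinite $K$ and $\eta>0$, let
\[
\bar p_{K,\eta}(y)=\sup\big\{p_{i,\bx}(y):\ N\ge1/\eta,\ i\le N,\ \bx\in\cC^N,\ \|K_\bx-K\|_\HS<\eta\big\},
\]
with $\sup\emptyset=0$. This function is lower semicontinuous in $y$ and nondecreasing in $\eta$.

\begin{lemma}\label{lem:envelope}
For every bounded measurable $F:\cC\to[0,\infty)$,
\[
\lim_{\eta\downarrow0}\int F\,\frac{\bar p_{K,\eta}(\xi)}{\phi(\xi)}\,dP\le Q_K(F).
\]
\end{lemma}

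\begin{proof}
We first bound the pointwise limit. Take any sequence of triples $(N,i,\bx)$ with $N\to\infty$ and $K_\bx\to K$. By~\eqref{eq:tails}, the third absolute moments of the $N$ independent summands of $g_i(\bx)$ add up to $O(N^{-1/2})$. Lyapunov's central limit theorem shows that $g_i(\bx)$ converges in law to $\mathcal N(0,K)$. As $\phi$ is bounded and continuous, $p_{i,\bx}(y)\to p_K(y)$. Choosing triples that nearly attain the supremum, we get
\[
\lim_{\eta\downarrow0}\bar p_{K,\eta}(y)\le p_K(y)\qquad(y\in\R^\kappa).
\]

Next we find a dominating function. For $\sigma\in\{-1,1\}^\kappa$, we can write $\langle\sigma,g_i(\bx)\rangle=\sum_j\theta_jJ_{ij}$ with $|\theta_j|\le c/\sqrt N$, where $c=\beta\fs\kappa\sqrt h$. So by~\eqref{eq:mgf}, for $N\ge(bc)^2$,
\begin{equation}\label{eq:expmom}
\E e^{\|g_i(\bx)\|_1}\le\sum_\sigma\E e^{\langle\sigma,g_i(\bx)\rangle}\le2^\kappa e^{bc^2}.
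\end{equation}
Since $\phi(y-g)\le e^{-\|y-g\|_1}\le e^{\|g\|_1-\|y\|_1}$, it follows that
\[
\bar p_{K,\eta}(y)\le2^\kappa e^{bc^2}e^{-\|y\|_1}\qquad\text{whenever }\eta\le(bc)^{-2}.
\]
The function $e^{-\|\xi\|_1}/\phi(\xi)$ is $P$-integrable, because $\xi$ has density $\phi$ under $P$. Dominated convergence completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:frozen}]
Replacing $f$ by $-f$, it suffices to bound the probability of $\cE=\{\Delta_{N,\kappa}(f)>2\delta\}$. The matrix $K(\mu_N)$ lies in the compact set $\cK$ of positive semidefinite matrices with entries bounded by $\beta^2\fs^2h$, which does not depend on $N$.

Fix $K\in\cK$, and put $F=\exp\big(\delta(f-Q_K(f)-\delta)\big)$. Since $|f|\le1$, Hoeffding's lemma gives $Q_K(F)\le e^{\delta^2/2-\delta^2}=e^{-\delta^2/2}$. By Lemma~\ref{lem:envelope}, there is $\eta=\eta(K)\in(0,\delta)$ with
\[
\int F\,\frac{\bar p_{K,\eta}(\xi)}{\phi(\xi)}\,dP\le e^{-\delta^2/3}.
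\]
On the event $\cE\cap\{\|K(\mu_N)-K\|_\HS<\eta\}$, Lemma~\ref{lem:gauss}(a) shows that $\mu_N(f)-Q_K(f)>\delta$, that is, $\prod_iF(X^{(i)})>1$. On the same event, for $N\ge1/\eta$, each $p_{i,\bx}$ in~\eqref{eq:density} is at most $\bar p_{K,\eta}$. Therefore
\[
\widetilde\P\big(\cE,\ \|K(\mu_N)-K\|_\HS<\eta\big)\le\Big(\int F\,\frac{\bar p_{K,\eta}(\xi)}{\phi(\xi)}\,dP\Big)^N\le e^{-\delta^2N/3}.
\]
Finitely many of the open balls with center $K$ and radius $\eta(K)$ cover $\cK$. Summing over them proves the proposition.
\end{proof}

\section{Proof of Proposition~\ref{prop:cost}}\label{sec:cost}

We need to know that $\bA$ sends bounded vectors that are small on average to vectors that are small on average. For $a>0$, define the event
\[
\cA_{N,a}=\Big\{\tfrac1N\|\bA v\|_2^2\le a\big(\tfrac1N\|v\|_1\big)^{1/2}\ \text{ for all }v\in[-2\fs,2\fs]^N\Big\}.
\]

\begin{lemma}\label{lem:matrix}
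Almost surely, there is an integer $a$ such that $\cA_{N,a}$ holds for all large $N$.
\end{lemma}

\begin{proof}
Let $\cR=\{\sum_jJ_{ij}^2\le2N\text{ for all }i\}$. The variables $J_{ij}^2-1$ are independent and centered, with uniformly bounded sixth moments. Hence $\E(\sum_j(J_{ij}^2-1))^6=O(N^3)$ uniformly in $i$, and $\P(\cR^c)=O(N^{-2})$ by Markov's inequality and a union bound.

Fix a nonzero $v\in\{-1,0,1\}^N$. Put $S_i=(\bJ v)_i$ and $\rho=(2N\|v\|_1)^{1/2}\ge\|v\|_1$. On $\cR$, Cauchy--Schwarz gives $|S_i|\le\rho$ for all $i$. For $0\le u\le\rho$, we apply~\eqref{eq:mgf} with $\theta=u/(2b\rho)$ and get
\[
\P(|S_i|\ge u)\le2e^{-\theta u+b\theta^2\|v\|_1}\le2e^{-u^2/(4b\rho)}.
\]
The independent variables $Y_i=\exp\big(S_i^2\one_{\{|S_i|\le\rho\}}/(8b\rho)\big)$ thus satisfy $\P(Y_i>z)\le2z^{-2}$ for $z\ge1$, and so $\E Y_i\le3$. Consequently,
\[
\P\big(\cR,\ \|\bJ v\|_2^2>24b\rho N\big)\le\P\Big(\prod_{i=1}^NY_i>e^{3N}\Big)\le(3e^{-3})^N .
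\]
There are at most $3^N$ choices of $v$, and $9e^{-3}<1$. By Borel--Cantelli, almost surely for all large $N$,
\begin{equation}\label{eq:cube}
\|\bJ v\|_2^2\le24bN(2N\|v\|_1)^{1/2}\qquad\text{for all }v\in\{-1,0,1\}^N.
\end{equation}
Any $v\in[-1,1]^N$ is the average over $\tau\in[0,1]$ of the vectors $v^\tau=(\operatorname{sgn}(v_j)\one_{\{|v_j|>\tau\}})_j$, and $\|v\|_1$ is the average of $\|v^\tau\|_1$. The left side of~\eqref{eq:cube} is convex in $v$ and the right side is concave in $\|v\|_1$, so Jensen's inequality extends~\eqref{eq:cube} to $[-1,1]^N$. Rescaling $v$ gives the claim for any $a\ge24\sqrt2\,b\beta^2(2\fs)^{3/2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cost}]
Let $\omega_\kappa(x)=\frac1T\int_0^T|x_t-x_{[t]}|\,dt$. Then $0\le\omega_\kappa\le2\fs$, and $\omega_\kappa\to0$ pointwise on $\cC$ as $\kappa\to\infty$. On $\cA_{N,a}$ we have
\begin{equation}\label{eq:two}
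D_{N,\kappa}\le aT\,\mu_N(\omega_\kappa)^{1/2}\qquad\text{and}\qquad\int_0^T\|\bA X_t\|_2^2\,dt\le aT\sqrt\fs\,N,
\end{equation}
where the first bound uses Jensen's inequality in $t$. Given $a$ and $\epsilon>0$, set $\lambda=(aT\sqrt\fs+3)/\epsilon$. By bounded convergence, $P(e^{\lambda\omega_\kappa})\le e$ for all $\kappa\ge\kappa_0(a,\epsilon)$. For such $\kappa$, apply Lemma~\ref{lem:drift} with $H=\bA X$ and $H'=0$. Since the spins are i.i.d.\ under $\P^0$, the second bound in~\eqref{eq:two} and Markov's inequality give
\begin{align*}
\P\big(\cA_{N,a},\ \mu_N(\omega_\kappa)>\epsilon\big)
&\le e^{aT\sqrt\fs N/2}\,\P^0\big(\mu_N(\omega_\kappa)>\epsilon\big)^{1/2}\\
&\le\big(e^{aT\sqrt\fs-\lambda\epsilon}P(e^{\lambda\omega_\kappa})\big)^{N/2}\le e^{-N}.
\end{align*}
Apply Borel--Cantelli for all integers $a$, rational $\epsilon>0$ and $\kappa\ge\kappa_0(a,\epsilon)$, and take $a$ from Lemma~\ref{lem:matrix}. By the first bound in~\eqref{eq:two}, almost surely $\limsup_ND_{N,\kappa}\le aT\sqrt\epsilon$ for all such $\epsilon$ and $\kappa$. This proves the proposition.
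\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:relax}]
Assumption~\eqref{eq:tails} was used in three places.

The first is the bound~\eqref{eq:expmom}. It follows from~\eqref{eq:relax1} with $\theta=c/\sqrt N$, since by convexity $\E e^{\theta_jJ_{ij}}\le\E e^{\theta J_{ij}}\vee\E e^{-\theta J_{ij}}$ for $|\theta_j|\le\theta$.

The second is the central limit theorem in Lemma~\ref{lem:envelope}, for which Lindeberg's condition suffices. Fix $R>0$ and take $\theta=1/b$ in~\eqref{eq:relax1}. The terms of that sum are nonnegative, so at most $N/(bR)$ of them exceed $R$. For the remaining indices $j$ we have $\E e^{|J_{ij}|/b}\le2e^R$. As $\E J_{ij}^2=1$, for every $\epsilon>0$,
\[
\limsup_{N\to\infty}\ \max_{i\le N}\ \frac1N\sum_{j=1}^N\E\big[J_{ij}^2\one_{\{|J_{ij}|>\epsilon\sqrt N\}}\big]\le\frac1{bR},
\]
and we let $R\to\infty$.

The third is Lemma~\ref{lem:matrix}. It follows from~\eqref{eq:relax2}, since $\frac1N\|v\|_2^2\le(2\fs)^{3/2}(\frac1N\|v\|_1)^{1/2}$ for $v\in[-2\fs,2\fs]^N$.
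\end{proof}

\end{document}
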